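\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bzed}{\mathbf{0}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Weak-Strong Uniqueness for the d'Alembert Flow]{A Short Proof of Weak-Strong Uniqueness \\ for the d'Alembert Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Quan and Eyink on flow past a smooth body in three dimensions. It says that a strong inviscid limit with potential initial data remains potential, with no anomalous dissipation and no rotational drag power, if the work of the skin friction against the potential flow tends to zero. The proof inserts two test fields into the momentum equation at positive viscosity. The first controls energy and dissipation together, and the second gives the drag. We use no inviscid energy balance, no distribution theory on the wall and no Josephson-Anderson relation. The uniform near-wall bounds and the global $L^2$ convergence assumed in the original work turn out to be unnecessary.

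\smallskip
\noindent\textbf{Keywords}: Weak-strong uniqueness, d'Alembert paradox, inviscid limit, skin friction
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Leray \cite{Leray}, the standard way to identify a weak solution of a fluid equation with a smooth one has been to estimate the kinetic energy of their difference. For the incompressible Euler equations without boundaries, this relative energy method gives weak-strong uniqueness in very large classes of generalized solutions \cite{Lions,BDS,Wiedemann}. Solid walls change the picture. Admissible weak solutions may then depart from a smooth solution with the same data \cite{BSW,VY1}, and the general convergence theorems for inviscid limits are conditional. Kato \cite{Kato} required the dissipation to vanish in a thin layer at the wall, and Bardos \& Titi \cite{BT} required the skin friction to vanish. Matsui \cite{Matsui} and Kelliher \cite{Kelliher} showed, in bounded planar domains, that only the work of the skin friction against the Euler velocity matters. The same quantity underlies the bounds of Vasseur \& Yang \cite{VY2} on layer separation. Whether it vanishes in separating flows is unknown, and simulations have pointed in both directions \cite{NWKFS,CB}.

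Quan \& Eyink \cite{QE} carried this criterion over to the potential flow around a body, which has infinite energy and whose lack of drag is the paradox of d'Alembert. Their proof takes the inviscid limit first. Building on \cite{QEmom,QEja}, they construct the limiting skin friction as a distributional section of the tangent bundle of the space-time boundary, construct the limiting dissipation, and derive a local energy balance for the Euler solution up to the wall and the initial time. They then recover a global energy inequality at almost every time and apply Gr\"onwall's lemma. Their conclusion about drag rests on the inviscid form \cite{QEja} of the Josephson-Anderson relation \cite{Eyink}.

The companion paper \cite{EQ} summarizes this proof. In its Section VI\,A it also sketches a global Gr\"onwall estimate at positive viscosity, of the kind used in \cite{Matsui,Kelliher}. That estimate does not yield the theorem of \cite{QE}. It needs a global energy balance for each viscous solution, convergence of the data in $L^2$ of the whole exterior domain, and control of the friction work over sharply cut time intervals. The theorem assumes only local convergence, decay of the \emph{limit} fields, and vanishing of the friction work as a distribution in time.

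Our purpose is to prove the full theorem directly. We test the viscous equation with the rotational velocity, multiplied by a spatial cutoff and by a smooth time weight that decreases steeply enough. The volume terms that reach the wall then add up to a pointwise non-negative integrand, which dominates both the energy density and the dissipation. We therefore never have to identify their limits. The only nonlinear limit is taken in an annulus far from the body. A second test field, the difference between the far-field velocity and the potential flow, gives the drag.

The ingredients are known. The argument is still one of relative energy, and the viscous energy identity is that of \cite{Eyink,QEja}. Producing positivity by an exponential weight is a classical device in the theory of symmetric systems \cite{Friedrichs}. Wall stresses are expressed by volume integrals in \cite{QEmom}, and the use of an auxiliary potential flow to compute forces goes back at least to Quartapelle \& Napolitano \cite{QN}. Our contribution is to combine them so that the analysis of the inviscid limit at the wall, which makes up most of the original proof, can be omitted.

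Section \ref{sec:results} states the results and compares their hypotheses with those of \cite{QE}. Sections \ref{sec:proof1} and \ref{sec:proof2} contain the proofs. The separate result of \cite{QE} on admissible solutions in bounded domains is not treated here.

\section{Statement of the Main Results}\label{sec:results}

Let $B\subset\mathbb{R}^3$ be a compact body with $C^\infty$ boundary, let $\Omega=\mathbb{R}^3\setminus B$, and let $\bn$ be the unit normal on $\partial B$ that points into the fluid. Fix $0<T<\infty$ and $R_0$ with $B\subset\{|\bx|<R_0\}$, and write $\Omega_R=\Omega\cap\{|\bx|<R\}$.

Given a far-field velocity $\bV\in C^\infty([0,\infty))$, the potential flow $\bu_\phi=\nabla\phi$ is determined by
\[
 \Delta\phi=0\ \text{ in }\Omega,\qquad \bu_\phi\cdot\bn=0\ \text{ on }\partial B,\qquad \bu_\phi\to\bV(t)\ \text{ as }|\bx|\to\infty .
\]
It solves the Euler equations with the Bernoulli pressure $p_\phi$. It is a linear combination, with coefficients $V_i(t)$, of three fixed harmonic fields that are smooth up to the wall and have limits at infinity. Hence $\bu_\phi$ and $\nabla\bu_\phi$ are bounded on $\bar\Omega\times[0,T]$. We put $M=\sup|\nabla\bu_\phi|$.

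\subsubsection*{Prior work}
We adopt the setting of \cite{Eyink,QEja,QE}. For a family of viscosities $\nu\to0$, let $(\bu^\nu,p^\nu)$ be no-slip Navier-Stokes solutions that are strong, meaning smooth on $\bar\Omega\times[0,T)$. Their rotational parts are $\bu_\omega^\nu=\bu^\nu-\bu_\phi$ and $p_\omega^\nu=p^\nu-p_\phi$, and the vorticity is $\bomega^\nu=\nabla\times\bu^\nu=\nabla\times\bu_\omega^\nu$. Subtracting the Euler equations for $\bu_\phi$ gives
\begin{equation}\label{eq:mom}
 (\partial_t+\bu^\nu\cdot\nabla)\bu_\omega^\nu+(\bu_\omega^\nu\cdot\nabla)\bu_\phi+\nabla p_\omega^\nu+\nu\nabla\times\bomega^\nu=\bzed,
 \qquad \nabla\cdot\bu_\omega^\nu=0,
\end{equation}
with $\bu_\omega^\nu=-\bu_\phi$ on $\partial B$. The skin friction is $\btau_w^\nu=\nu\bomega^\nu\times\bn$, and the dissipation density is $Q^\nu=\nu|\bomega^\nu|^2$. The rate of work of the friction against the potential flow and the rotational drag power are
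\[
 \sigma^\nu(t)=\int_{\partial B}\bu_\phi\cdot\btau_w^\nu\,dA,
 \qquad
 \cW_\omega^\nu(t)=\bV(t)\cdot\int_{\partial B}(\btau_w^\nu-p_\omega^\nu\bn)\,dA .
\]

We keep two standing hypotheses from \cite{QE}. The first is interior convergence: for every compact $K\subset\Omega$,
\begin{equation}\label{hyp:conv}
 \bu_\omega^\nu\to\bu_\omega\ \text{ in }L^3(K\times(0,T)),\qquad
 p_\omega^\nu\to p_\omega\ \text{ in }L^{3/2}(K\times(0,T)).
\end{equation}
The second is integrability of the limit: for some $q\in(\frac32,2)$,
\begin{equation}\label{hyp:int}
 \bu_\omega\in (L^2\cap L^3)(\Omega\times(0,T)),\qquad p_\omega\in L^q(\Omega\times(0,T)).
\end{equation}
The following estimate takes the place of the inviscid energy balance of \cite{QE}. Here and below, functions in $C_c^\infty([0,T))$ need not vanish at $t=0$.

\begin{theorem}\label{thm:estimate}
Assume \eqref{hyp:conv} and \eqref{hyp:int}, and suppose that
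\[
 e_0\coloneqq\sup_{R}\,\limsup_{\nu\to0}\frac12\int_{\Omega_R}|\bu_\omega^\nu(0)|^2\,dV<\infty .
\]
Let $\theta\in C_c^\infty([0,T))$ satisfy
\begin{equation}\label{eq:weight}
 -\theta'\ge 2(M+1)\,\theta\ge0 .
\end{equation}
Then, for every $r>0$,
\[
 \limsup_{\nu\to0}\int_0^T\!\!\int_{\Omega_r}\theta\,\big(|\bu_\omega^\nu|^2+Q^\nu\big)\,dV\,dt
 \le\theta(0)\,e_0+\limsup_{\nu\to0}\int_0^T\theta\,\sigma^\nu\,dt .
\]
\end{theorem}

\subsubsection*{Main theorem statement}
The next result contains Theorem 2 of \cite{QE}.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp:conv} and \eqref{hyp:int}, and suppose that, as $\nu\to0$,
\begin{align}
 &\bu_\omega^\nu(0)\to\bzed\ \text{ in }L^2(\Omega_R) &&\text{for every }R>0,\label{hyp:data}\\
 &\int_0^T\chi\,\sigma^\nu\,dt\to0 &&\text{for every }\chi\in C_c^\infty([0,T)).\label{hyp:friction}
\end{align}
Then, for all $r>0$ and $0<s<T$,
\begin{equation}\label{eq:main}
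 \int_0^s\!\!\int_{\Omega_r}\big(|\bu_\omega^\nu|^2+Q^\nu\big)\,dV\,dt\to0 .
\end{equation}
In particular, the inviscid limit $\bu=\bu_\phi+\bu_\omega$ equals $\bu_\phi$ a.e.\ in $\Omega\times(0,T)$, and the anomalous dissipation $Q=\lim Q^\nu$ exists and is zero on $\bar\Omega\times[0,T)$. The limiting power $\cW_\omega=\lim\cW_\omega^\nu$ also exists and is zero:
\begin{equation}\label{eq:drag}
 \int_0^T\chi\,\cW_\omega^\nu\,dt\to0\qquad\text{for every }\chi\in C_c^\infty([0,T)).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{QE} the friction condition is written $\langle\bu_\phi\cdot\btau_w(\cdot,t),1\rangle\equiv0$, where $\btau_w$ is the distributional limit of $\btau_w^\nu$ on $\partial B\times[0,T)$. By the definition of that limit, this is \eqref{hyp:friction}. Convergence of velocity and pressure is assumed there with exponents $m$ and $m/2$ for some $m\ge3$, which implies \eqref{hyp:conv}. Two further hypotheses of \cite{QE} are not needed here. One is the uniform boundedness of velocity and pressure in these norms near the wall. The other is the convergence of $\bu_\omega^\nu$ in $L^2(\Omega\times(0,T))$, used there to obtain $\cW_\omega$.
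\end{remark}

\begin{remark}\label{rem:data}
The data in \cite{QE} tend to zero in $L^2_{\rm loc}(\bar\Omega)$, and we take this to mean \eqref{hyp:data}. This is the sense in which Section 3 of \cite{QE} uses it, when passing to the limit in the initial energy, and its authors describe the hypothesis as strong $L^2$ convergence in \cite[Section V]{EQ}. Taken literally, however, Definition 2 of \cite{QE} asks only for interior convergence and a bound near the wall, which would let initial energy concentrate on $\partial B$. No valid case is lost by excluding this. Under the literal hypotheses, the conclusions $\bu_\omega=\bzed$ and $Q=0$ \emph{force} \eqref{hyp:data}, as we check in Remark \ref{rem:necessary}.
\end{remark}

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:proof1}

We write $\bv^\nu=\bu_\omega^\nu$ and $D=\partial_t+\bu^\nu\cdot\nabla$, and $\iint$ denotes integration over $\Omega\times(0,T)$. Test functions and test fields are smooth and compactly supported in $\bar\Omega\times[0,T)$, so they need not vanish on the wall or at $t=0$.

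Because $\bu^\nu$ is solenoidal and vanishes on $\partial B$, every test function $f$ satisfies
\begin{equation}\label{eq:transport}
 \iint Df=-\int_\Omega f(0)\,dV .
\end{equation}
For a test field $\bw$, the divergence theorem gives at each time
\begin{multline*}
 \int_\Omega(\nabla p_\omega^\nu+\nu\nabla\times\bomega^\nu)\cdot\bw\,dV\\
 =\int_\Omega(-p_\omega^\nu\,\nabla\cdot\bw+\nu\bomega^\nu\cdot\nabla\times\bw)\,dV
 +\int_{\partial B}(\btau_w^\nu-p_\omega^\nu\bn)\cdot\bw\,dA .
\end{multline*}
Multiplying \eqref{eq:mom} by $\bw$ and using \eqref{eq:transport} with $f=\bv^\nu\cdot\bw$, we obtain the identity on which both proofs rest:
\begin{multline}\label{eq:weak}
 \int_0^T\!\!\int_{\partial B}(\btau_w^\nu-p_\omega^\nu\bn)\cdot\bw\,dA\,dt-\iint p_\omega^\nu\,\nabla\cdot\bw
 =\int_\Omega\bv^\nu(0)\cdot\bw(0)\,dV\\
 +\iint\Big[\bv^\nu\cdot D\bw-\bw\cdot(\bv^\nu\cdot\nabla)\bu_\phi-\nu\bomega^\nu\cdot\nabla\times\bw\Big].
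\end{multline}

Fix $\zeta\in C_c^\infty(\{|\bx|<2\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|\bx|\le1$, and let $\zeta_R(\bx)=\zeta(\bx/R)$. For $R\ge\max(r,R_0)$, our first test field is
\[
 \bw=\varphi\,\bv^\nu,\qquad \varphi=\theta(t)\,\zeta_R(\bx).
\]
On the wall $\bw=-\theta\bu_\phi$ is tangential, so the wall integral in \eqref{eq:weak} equals $-\int_0^T\theta\sigma^\nu dt$. In the fluid,
\begin{align*}
 \nabla\cdot\bw&=\bv^\nu\cdot\nabla\varphi,\\
 \bv^\nu\cdot D\bw&=\tfrac12|\bv^\nu|^2D\varphi+D\big(\tfrac12\varphi|\bv^\nu|^2\big),\\
 \bomega^\nu\cdot\nabla\times\bw&=\varphi|\bomega^\nu|^2+\nabla\varphi\cdot(\bv^\nu\times\bomega^\nu).
\end{align*}
With one more use of \eqref{eq:transport}, identity \eqref{eq:weak} becomes
\begin{multline}\label{eq:energy}
 \iint\zeta_R\Big[-\tfrac12\theta'|\bv^\nu|^2+\theta\,\bv^\nu\cdot(\bv^\nu\cdot\nabla)\bu_\phi+\theta\,Q^\nu\Big]\\
 =\frac{\theta(0)}{2}\int_\Omega\zeta_R|\bv^\nu(0)|^2\,dV+\int_0^T\theta\,\sigma^\nu\,dt+\Phi_R^\nu,
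\end{multline}
where
\[
 \Phi_R^\nu=\iint\theta\,\nabla\zeta_R\cdot\Big[\tfrac12|\bv^\nu|^2\bu^\nu+p_\omega^\nu\bv^\nu-\nu\,\bv^\nu\times\bomega^\nu\Big].
\]
By \eqref{eq:weight}, the bracket on the left of \eqref{eq:energy} is pointwise at least $\theta(|\bv^\nu|^2+Q^\nu)$. Since $\zeta_R\ge0$ and $\zeta_R=1$ on $\Omega_r$, the left side dominates the integral that we wish to estimate.

It remains to treat $\Phi_R^\nu$, which involves only the compact annulus $\{R\le|\bx|\le2R\}\subset\Omega$. Since
\[
 \bv^\nu\times\bomega^\nu=\tfrac12\nabla|\bv^\nu|^2-\nabla\cdot(\bv^\nu\otimes\bv^\nu),
\]
an integration by parts and \eqref{hyp:conv} show that its viscous part is $O(\nu)$ for fixed $R$. The other two terms converge by \eqref{hyp:conv} and H\"older's inequality, so
\begin{equation}\label{eq:flux}
 \lim_{\nu\to0}\Phi_R^\nu=\iint\theta\,\nabla\zeta_R\cdot\Big[\tfrac12|\bu_\omega|^2(\bu_\phi+\bu_\omega)+p_\omega\bu_\omega\Big].
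\end{equation}
This last bracket is integrable on $\Omega\times(0,T)$ by \eqref{hyp:int}. Indeed, $\bu_\phi$ is bounded, and the exponent conjugate to $q$ lies in $(2,3)$, so that $|p_\omega\bu_\omega|\le|p_\omega|^q+|\bu_\omega|^2+|\bu_\omega|^3$. As $|\nabla\zeta_R|\le C/R$, the limit \eqref{eq:flux} is $O(1/R)$. Letting $\nu\to0$ and then $R\to\infty$ in \eqref{eq:energy} proves the theorem. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

Given $s<T$, choose $t_*\in(s,T)$ and set
\begin{equation}\label{eq:bump}
 \theta(t)=\exp\Big(-\frac{2(M+1)T^2}{t_*-t}\Big)\ \text{ for }0\le t<t_*,\qquad \theta(t)=0\ \text{ for }t\ge t_* .
\end{equation}
This function belongs to $C_c^\infty([0,T))$, and it satisfies \eqref{eq:weight} because $(t_*-t)^2\le T^2$. By \eqref{hyp:data} and \eqref{hyp:friction}, the right side of the estimate in Theorem \ref{thm:estimate} is zero. Since $\theta\ge\theta(s)>0$ on $[0,s]$, we obtain \eqref{eq:main}. Hence $\iint\varphi\,Q^\nu\to0$ for every test function $\varphi$, and comparison with \eqref{hyp:conv} gives $\bu_\omega=\bzed$ a.e.

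We turn to the drag. Let $\bw$ be a test field independent of $\nu$. By \eqref{eq:main}, both $\bv^\nu$ and $\nu\bomega^\nu$ tend to zero in $L^2$ on the support of $\bw$, while $D\bw$ stays bounded in $L^2$. Together with \eqref{hyp:data}, this shows that the right side of \eqref{eq:weak} tends to zero, and so
\begin{equation}\label{eq:stress}
 \int_0^T\!\!\int_{\partial B}(\btau_w^\nu-p_\omega^\nu\bn)\cdot\bw\,dA\,dt-\iint p_\omega^\nu\,\nabla\cdot\bw\to0 .
\end{equation}
Taking $\bw$ supported away from the wall and using \eqref{hyp:conv}, we find $\nabla p_\omega=\bzed$. Thus $p_\omega$ depends only on $t$ in the region $|\bx|>R_0$, and it vanishes there because it lies in $L^q$. Our second test field is
\[
 \bw=\chi(t)\,\zeta_{R_0}(\bx)\,(\bV-\bu_\phi).
\]
Its divergence $\chi\nabla\zeta_{R_0}\cdot(\bV-\bu_\phi)$ is supported in $\{R_0\le|\bx|\le2R_0\}$, so the volume integral in \eqref{eq:stress} tends to zero by \eqref{hyp:conv}. Since $\bu_\phi\cdot\bn=0$, the wall integral equals $\int_0^T\chi\,(\cW_\omega^\nu-\sigma^\nu)\,dt$. Now \eqref{hyp:friction} gives \eqref{eq:drag}. \qed

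\begin{remark}\label{rem:necessary}
We verify the claim of Remark \ref{rem:data}. Assume \eqref{hyp:conv}, \eqref{hyp:friction} and, as in \cite{QE}, a uniform space-time $L^3$ bound on $\bv^\nu$ near the wall. Suppose that $\bu_\omega=\bzed$ and that $Q=0$ on $\bar\Omega\times[0,T)$. By H\"older's inequality, the integral of $|\bv^\nu|^2$ over a wall layer of thickness $\delta$ is $O(\delta^{1/3})$, uniformly in $\nu$. Hence $\bv^\nu\to\bzed$ in $L^2(\Omega_{2R}\times(0,T))$ for every $R\ge R_0$. With the weight \eqref{eq:bump}, the left side of \eqref{eq:energy} therefore tends to zero. So do the friction term and, by \eqref{eq:flux}, the flux $\Phi_R^\nu$. Since $\theta(0)>0$, it follows that $\int_\Omega\zeta_R|\bv^\nu(0)|^2\,dV\to0$, which is \eqref{hyp:data}.
\end{remark}

\end{document}
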